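\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{babel}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\pp}{\varphi}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\DD}{\mathcal{D}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Mod}{Mod}

\begin{document}

\title{Dependence of Makanin-Razborov Diagrams on the Generating Set}
\author{Claude}
\date{Autonomous unpublished manuscript}
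\maketitle

\begin{abstract}
The homomorphisms from a limit group to a free group are described by a Makanin-Razborov diagram, which is built with the help of a generating set. Berk showed that a limit group with coefficients can have two different diagrams. We prove that this happens without coefficients, already for a group with three generators and for every closed orientable surface group of genus at least two. A single group can have infinitely many diagrams, with any prescribed number of strict quotients in the first level. The proofs rest on a generator-free criterion, valid for all freely indecomposable limit groups, for a family of quotients to dominate the non-abelian part of some first level.
\end{abstract}

\section*{Introduction}

Solving a finite system of equations in a free group $\FF$ amounts to describing the homomorphisms from a finitely presented group to $\FF$, and this problem reduces to the case of a freely indecomposable limit group $G$ \cite{Sela}. When the system has coefficients, only the \emph{restricted} homomorphisms, which take the prescribed values on the coefficients, are considered. In both cases one chooses a generating set of $G$ and uses the modular group to make each homomorphism as short as possible. The shortest homomorphisms factor through finitely many proper quotients, the maximal shortening quotients. These form the first level of the Makanin-Razborov (MR) diagram, and the later levels come from repeating the construction with their free factors.

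Berk \cite{Berk} proved that the restricted diagram depends on the generating set, by finding a restricted limit group and two generating sets for which the strict maximal shortening quotients have different abelianisations. That paper gives no counterexample without coefficients, and we know of no later one. Sela \cite{Sela25} has since constructed a canonical diagram of a different kind for single ended sets of tuples, by minimising a complexity. The present paper concerns the original diagram.

We first determine how far the first level can be controlled. Call a finite family of quotients \emph{efficient} if every homomorphism with non-abelian image can be made to factor through one of them by a modular automorphism which increases its length by at most a fixed factor. This notion does not depend on the generating set. Theorem \ref{thm:main} says that a family dominates the non-abelian part of some first level if and only if it is efficient. In particular, the minimal such parts are exactly the minimal efficient families. The bound on the length cannot be dropped (Proposition \ref{prop:inefficient}).

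It follows that the coefficient-free diagram is not canonical. The group $\langle a,b,t\mid[[a,b],t]\rangle$ is a counterexample, and it has the least possible number of generators. The closed orientable surface group of genus $p\geq2$ has a diagram whose first level is a single free group, and another whose first level is a single non-free group. After redundant quotients are removed, there are exactly two first levels in genus two and infinitely many in each higher genus. Moreover, every limit group is a free factor of a non-redundant quotient in the first level of some surface group (Theorem \ref{thm:surface}, Corollary \ref{cor:surface} and Proposition \ref{prop:genus2}).

Finally, we construct one limit group with generating sets $\bu_1,\bu_2,\ldots$ such that $\bu_q$ has exactly $q$ strict maximal shortening quotients, and those that belong to different values of $q$ are not isomorphic even as abstract groups (Theorem \ref{thm:strict}). This holds both with and without coefficients. We do not classify the non-minimal first levels of an arbitrary limit group.

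Section \ref{sec:prelim} collects definitions and known facts, and Section \ref{sec:prescribe} proves the criterion. Section \ref{sec:free} treats the three-generator group and the surface groups. Section \ref{sec:strict} contains the last two constructions. The first of them develops Berk's idea of making the generating set impose a linear relation between two twisting parameters, and like \cite{Berk} it relies on Ivanov words and on Heil's analysis of their doubles \cite{Heil}.

\section{Preliminaries}\label{sec:prelim}

We fix a free group $\FF$ of finite rank and a basis containing two elements $\alpha,\beta$. Word length is denoted $|\cdot|$. Translation length is denoted $\tr$, and for elements of $\FF$ it is measured in the Cayley tree. We write $[x,y]=xyx^{-1}y^{-1}$, and $F_r$ for the free group of rank $r$. Generating sets are finite.

The following facts can be found in \cite{Sela,CG}. Limit groups are the finitely generated fully residually free groups. They are finitely presented, Hopfian and CSA (maximal abelian subgroups are malnormal). The class is closed under finitely generated subgroups, free products and extensions of centralisers. JSJ decompositions and modular groups are those of \cite{Sela}; in particular, non-cyclic abelian subgroups are required to be elliptic.

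\subsubsection*{Shortening quotients}

Let $G$ be a non-cyclic freely indecomposable limit group, generated by $\bg$. For $h:G\to\FF$ put
\[
\|h\|_{\bg}=\min_{c\in\FF}\,\max_{g\in\bg}|c\,h(g)c^{-1}|.
\]
Changing $\bg$ changes this quantity by a bounded factor. The \emph{class} of $h$ consists of the conjugates of the maps $h\circ\pp$, $\pp\in\Mod(G)$. A homomorphism is \emph{$\bg$-shortest} if it minimises $\max_{g\in\bg}|h(g)|$ in its class.

A quotient $\eta:G\twoheadrightarrow Q$ is identified with its kernel. We write $\eta\leq\eta'$ if $\eta$ factors through $\eta'$, and $\eta\preceq\eta'$ if $\eta\circ\pp\leq\eta'$ for some $\pp\in\Mod(G)$. Two limit quotients are \emph{SQ-isomorphic} if $\eta\preceq\eta'\preceq\eta$. By the Hopf property, this means that $\eta\circ\pp$ and $\eta'$ have the same kernel for some $\pp$.

\begin{defn}[\cite{Sela,Berk}]
A quotient $\eta$ is a \emph{$\bg$-shortening quotient} if there is a sequence of $\bg$-shortest homomorphisms $h_n$ which eventually kills each element of $\ker\eta$, and eventually does not kill each other element. It is \emph{maximal}, respectively \emph{properly maximal}, if it is maximal among these quotients for $\leq$, respectively for both $\leq$ and $\preceq$. The \emph{first level} is the set of maximal shortening quotients, and the \emph{reduced first level} is the set of SQ-isomorphism classes of properly maximal ones.
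\end{defn}

By \cite[Section 5]{Sela}, shortening quotients are proper quotients, there are finitely many maximal ones, and each shortening quotient lies below a maximal one. Diagrams with different reduced first levels are different, even up to SQ-isomorphism. A sequence of homomorphisms $Q\to\FF$ is \emph{discriminating} if each non-trivial element is killed by only finitely many of its terms.

\subsubsection*{Closed sets of homomorphisms}

Let $\HH$ be the set of homomorphisms $G\to\FF$ with non-abelian image. For a normal subgroup $K$ put $V(K)=\{h\in\HH:h(K)=1\}$, and write $V(\eta)=V(\ker\eta)$. Two non-trivial normal subgroups of a non-abelian free group do not commute, so $V(K)\cup V(K')=V(K\cap K')$. By Guba's theorem \cite{Guba}, $K$ has a finite subset $R$ such that $h(R)=1$ implies $h(K)=1$. Thus the sets $V(K)$ are the closed sets of a Noetherian topology on $\HH$. The irreducible closed sets are the sets $V(\eta)$, where $\eta$ is a non-abelian limit quotient.

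Let $\Sh(\bg)$ be the closure of the set of $\bg$-shortest elements of $\HH$. The irreducible components of $\Sh(\bg)$ correspond to the non-abelian maximal $\bg$-shortening quotients. Indeed, the shortest homomorphisms are dense in each component $V(\eta)$, so by irreducibility any finite set disjoint from $\ker\eta$ survives under one of them. Conversely, a sequence that defines a non-abelian shortening quotient has a subsequence in one component.

\subsubsection*{The restricted case}

Here $G$ contains a copy of $\FF$ and is freely indecomposable relative to it, $\HH$ consists of the retractions onto $\FF$, and $\Mod(G)$ denotes the restricted modular group. Conjugation is not allowed in the definition of a class. The other definitions are unchanged. For every $c$, one of the words $c\alpha c^{-1}$, $c\beta c^{-1}$ has length $2|c|+1$. Hence there is a constant $C_0=C_0(\bg)$ such that all restricted homomorphisms satisfy
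\begin{equation}\label{eq:restricted}
\|h\|_{\bg}\leq\max_{g\in\bg}|h(g)|\leq C_0\|h\|_{\bg}.
\end{equation}

\subsubsection*{Translation lengths}

Let $g,g'$ be hyperbolic isometries of a tree. If their axes are disjoint and at distance $d$, then $\tr(gg')=\tr(g)+\tr(g')+2d$. If their axes meet in a segment of length $D<\min(\tr(g),\tr(g'))$, then $\tr(gg')\geq\tr(g)+\tr(g')-2D$ \cite{CM}. We also use Serre's lemma \cite{Serre}: a finitely generated group is elliptic if its generators and their pairwise products are. The next two lemmas are standard consequences of these formulas.

\begin{lem}\label{lem:length}
Let $\lambda=\frac12\max_{g,g'\in\bg}\tr(h(gg'))$. Then $\lambda\leq\|h\|_{\bg}\leq\lambda+1$ and $\|h\|_{\bg}\leq2\lambda$.
\end{lem}

\begin{proof}
The first inequality is clear, and we may assume $h\neq1$. Taking $g'=g$ shows that $\lambda\geq\tr(h(g))$ for all $g\in\bg$, so $\lambda\geq1$. If $h(g)\neq1$, the points which it moves by at most $\lambda$ form the $\frac12(\lambda-\tr(h(g)))$-neighbourhood of its axis. By the formula for disjoint axes these subtrees meet pairwise, so they have a common point. A vertex nearest to that point is moved by at most $\lambda+1\leq2\lambda$.
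\end{proof}

\begin{lem}\label{lem:comm}
Let a limit group act on a simplicial tree with abelian (possibly trivial) edge stabilisers. If $g$ is hyperbolic and $r$ does not commute with $g$, then $\tr([g^N,r])\geq(2N-4)\tr(g)$ for all $N\geq3$.
\end{lem}

\begin{proof}
By the CSA property, $g'=rgr^{-1}$ does not commute with $g$. Suppose that their axes share a segment longer than $2\tr(g)$. For one choice of sign, $k=g^{-1}(g')^{\pm1}$ fixes a segment of the axis of $g$ longer than $\tr(g)$. Then $k$ and $gkg^{-1}$ fix a common edge, so they commute. By the CSA property $g$ commutes with $k$, and hence with $g'$, a contradiction. So the axes share at most a segment of length $2\tr(g)$. Now apply the formulas above to $[g^N,r]=g^N(g')^{-N}$.
\end{proof}

\subsubsection*{Words in two letters}

\begin{lem}[Baumslag and Steinberg \cite{BS}]\label{lem:BS}
Let $\omega\in F_2$ be non-trivial, not primitive and not a proper power. If $x,y\in\FF$ do not commute, then $\omega(x,y)$ is not a proper power, and so it generates its centraliser.
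\end{lem}

In particular, a non-trivial commutator in a free group, and hence in a limit group, is not a proper power.

\begin{lem}[Ivanov \cite{Ivanov}, see also \cite{Heil}]\label{lem:Ivanov}
There is a non-trivial word $w\in[F_2,F_2]$, not a proper power, such that if $w(x,y)=w(x',y')\neq1$ in a free group, then $x'=cxc^{-1}$ and $y'=cyc^{-1}$ for some $c$.
\end{lem}

\section{Prescribing the shortest homomorphisms}\label{sec:prescribe}

\begin{defn}
A closed set $V\subseteq\HH$ is \emph{efficient} if there is a constant $C$ such that every $h\in\HH$ admits some $\pp\in\Mod(G)$ with
\[
h\circ\pp\in V\qquad\text{and}\qquad\|h\circ\pp\|_{\bg}\leq C\|h\|_{\bg}.
\]
\end{defn}

The constant depends on $\bg$, but its existence does not. To force the shortest homomorphisms into $V$, we add generators which are trivial on $V$ and very long everywhere else.

\begin{thm}\label{thm:main}
Let $G$ be a non-abelian freely indecomposable limit group, or a restricted one.
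\begin{enumerate}
\item A closed set $V=V(K)$ contains $\Sh(\bu)$ for some generating set $\bu$ if and only if it is efficient. In that case $\bu$ can be obtained from any given generating set by adding finitely many commutators that lie in $K$.
\item The minimal sets of the form $\Sh(\bu)$ are exactly the minimal efficient sets, and every efficient set contains one.
\end{enumerate}
\end{thm}

\begin{proof}
Every class has a shortest member, so $\Sh(\bu)$ is efficient (use \eqref{eq:restricted} in the restricted case). The same is then true of any closed set containing it.

Conversely, let $V$ be efficient, with constant $C$ for the generating set $\bg$. Choose a finite set $R\subseteq K$ such that $h(R)=1$ implies $h(K)=1$. Let $E=\{gg':g,g'\in\bg\}$, and for $N\geq3$ put
\[
\bu=\bg\cup\left\{[e^N,\,grg^{-1}]\ :\ e\in E,\ r\in R,\ g\in\bg\cup\{1\}\right\}.
\]
The new generators lie in $K$, so they do not change the length of any element of $V$.

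Let $h\in\HH\setminus V$, and choose $r\in R$ with $h(r)\neq1$. By Lemma \ref{lem:length} there is some $e\in E$ with $\tr(h(e))\geq\|h\|_{\bg}>0$. Suppose that $h(e)$ commutes with $h(grg^{-1})$ for all $g\in\bg\cup\{1\}$. The centraliser of $h(e)$ is cyclic and malnormal, so it contains every $h(g)$, contrary to $h\in\HH$. Therefore Lemma \ref{lem:comm} applies to one of the new generators, and gives
\[
\|h\|_{\bu}\geq(2N-4)\|h\|_{\bg}.
\]
On the other hand, there is some $h\circ\pp\in V$ with
\[
\|h\circ\pp\|_{\bu}=\|h\circ\pp\|_{\bg}\leq C\|h\|_{\bg}.
\]
If $2N-4>C$, then $h$ is not $\bu$-shortest. In the restricted case take $2N-4>C_0C$ and use \eqref{eq:restricted}. Since $V$ is closed, $\Sh(\bu)\subseteq V$.

We have shown that each $\Sh(\bu)$ is efficient and that each efficient set contains some $\Sh(\bu)$. So the two collections have the same minimal elements. By Noetherianity, every efficient set contains a minimal one.
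\end{proof}

Theorem \ref{thm:main} bounds the shortening quotients from above. The next lemma supplies shortening quotients in the coefficient-free case.

\begin{lem}\label{lem:tie}
Let $\eta:G\to M*\langle x\rangle$ be an epimorphism, where $M$ is a limit group and $\langle x\rangle\cong\ZZ$. If a generating set $\bu$ satisfies $\eta(\bu)\subseteq M\cup\{x\}$, then $\eta$ is a $\bu$-shortening quotient.
\end{lem}

\begin{proof}
Let $H=\langle\alpha,\beta\alpha\beta^{-1}\rangle$. For $N\geq2$ we have $\langle H,\beta^N\rangle=H*\langle\beta^N\rangle$, because the three generators belong to the Schreier basis of a subgroup of index $N$ in $\langle\alpha,\beta\rangle$. Take a discriminating sequence $f_n:M\to H$. Choose $N_n\geq n+2$ larger than $|f_n(m)|$ for all $m\in\eta(\bu)\cap M$, and extend $f_n$ by $x\mapsto\beta^{N_n}$. The extended sequence is discriminating, and $h_n=f_n\circ\eta$ satisfies $\max_{u\in\bu}|h_n(u)|\leq N_n$.

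Let $\chi:\FF\to\ZZ$ be the exponent sum of $\beta$. For any $h$ in the class of $h_n$, the image of $\chi\circ h$ is $N_n\ZZ$. So some $u\in\bu$ has $|h(u)|\geq|\chi(h(u))|\geq N_n$. Hence $h_n$ is $\bu$-shortest.
\end{proof}

\section{Counterexamples without coefficients}\label{sec:free}

\subsection{First case - a group with three generators}

Let $T=\langle a,b,t\mid[[a,b],t]\rangle$. This is an extension of a centraliser of $F_2$. It is freely indecomposable, since $F(a,b)$ has no free splitting in which $[a,b]$ is elliptic. Its JSJ decomposition consists of the punctured torus $\langle a,b\rangle$ and the abelian group $\langle[a,b],t\rangle$. So $\Mod(T)$ contains the twists $t\mapsto t[a,b]$, $a\mapsto ab$ and $b\mapsto ba$.

\begin{prop}
The group $T$ has two different reduced first levels. No limit group with fewer than three generators has this property.
\end{prop}

\begin{proof}
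Let $h\in\HH$. If $h([a,b])\neq1$, then $h(t)$ is a power of $h([a,b])$ by Lemma \ref{lem:BS}, and a power of the first twist makes it trivial. Otherwise $(h(a),h(b))=(\rho^m,\rho^n)$ for some $\rho$, and the other two twists change this pair to $(\rho^{\gcd(m,n)},1)$. Neither operation increases the length with respect to $\bg=(a,b,t)$. Thus $\{h(t)=1\}\cup\{h(b)=1\}$ is efficient. By Theorem \ref{thm:main}, there is a generating set $\bu$ for which every non-abelian shortening quotient is generated by two elements.

By Lemma \ref{lem:tie}, the quotient $T\to\ZZ^2*\langle t\rangle$ is a $\bg$-shortening quotient. So some properly maximal $\bg$-shortening quotient maps onto $\ZZ^2*\ZZ$. It is non-abelian and needs three generators, so it is not isomorphic to any $\bu$-shortening quotient.

A limit group with at most two generators is free or is $\ZZ^2$. The diagram of a free group is trivial. The maximal shortening quotients of $\ZZ^2$ are epimorphisms onto $\ZZ$, and these are all SQ-isomorphic.
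\end{proof}

\subsection{Second case - surface groups}

Let $\Pi_p=\langle a_1,b_1,\ldots,a_p,b_p\mid\prod_i[a_i,b_i]\rangle$. For $p\geq2$, $\Mod(\Pi_p)$ is the group of orientation-preserving automorphisms. We use the classification of free quotients of $\Pi_p$ \cite{Zieschang,GK}: such a quotient has rank $r\leq p$, and any two epimorphisms $\Pi_p\to F_r$ differ by an automorphism of $\Pi_p$. The automorphism can be chosen to preserve orientation, because an epimorphism that factors through a handlebody is invariant under a reflection of the handlebody. Consequently,
\begin{equation}\label{eq:image}
\text{homomorphisms $\Pi_p\to\FF$ with the same image differ by an element of $\Mod(\Pi_p)$.}
\end{equation}

Given a limit quotient $\theta:\Pi_{p-1}\to M$, not necessarily proper, define $\hat\theta:\Pi_p\to M*\langle x\rangle$ by $a_p\mapsto x$, $b_p\mapsto1$, and by $\theta$ on the other generators.

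\begin{thm}\label{thm:surface}
Let $p\geq2$, and let $\theta_i:\Pi_{p-1}\to M_i$, $1\leq i\leq m$, be limit quotients which are pairwise incomparable for $\leq$. Suppose that $M_1$ maps onto $F_{p-1}$. Then $\Pi_p$ has a generating set whose maximal shortening quotients are exactly $\hat\theta_1,\ldots,\hat\theta_m$.
\end{thm}

\begin{proof}
Let $\bg$ consist of the standard generators and the squares of all of them except $a_p$. Let $K=\bigcap_i\ker\hat\theta_i$, and fix an epimorphism $\pi:\Pi_p\to F_p$ that factors through $\hat\theta_1$.

We check that $V(K)$ is efficient. Conjugate $h\in\HH$ so that $\max_{g\in\bg}|h(g)|=\|h\|_{\bg}$. Nielsen reduction gives a basis of the image of $h$ whose elements have length at most $\|h\|_{\bg}$. Let $f:F_p\to\FF$ send the basis of $F_p$ onto this basis, sending any surplus elements to $1$. By \eqref{eq:image}, $f\circ\pi=h\circ\pp$ for some modular $\pp$. Moreover $f\circ\pi\in V(K)$, and $\|f\circ\pi\|_{\bg}\leq\|h\|_{\bg}\max_{g\in\bg}|\pi(g)|$.

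Let $\bu$ be obtained from $\bg$ as in Theorem \ref{thm:main}. Every $\bu$-shortest homomorphism with non-abelian image factors through some $\hat\theta_i$. Now let $h$ be $\bu$-shortest with image $\langle\rho\rangle\neq1$. Write $h(\gamma)=\rho^{\phi(\gamma)}$, so that $\|h\|_{\bu}=\tr(\rho)\max_{u\in\bu}|\phi(u)|$. For the functional dual to $a_p$ this maximum is $1$, since $\bu\setminus\bg$ consists of commutators. By \eqref{eq:image}, $|\phi|\leq1$ on $\bu$. Because of the squares in $\bg$, $\phi$ vanishes on all the standard generators except $a_p$, so $h$ factors through $\hat\theta_1$.

It follows that every $\bu$-shortening quotient lies below some $\hat\theta_i$. Since $\hat\theta_i(\bu)\subseteq M_i\cup\{x\}$, each $\hat\theta_i$ is a $\bu$-shortening quotient by Lemma \ref{lem:tie}. They are pairwise incomparable, so they are the maximal ones.
\end{proof}

\begin{cor}\label{cor:surface}
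\begin{enumerate}
\item For $p\geq2$, each of the groups $F_p$ and $\Pi_{p-1}*\ZZ$ is the only maximal shortening quotient of $\Pi_p$ for a suitable generating set.
\item For $p\geq3$ and every $m\geq1$, $\Pi_p$ has a reduced first level with exactly $m$ elements.
\item If $M$ is a limit group with $r$ generators and $p\geq r+2$, then $\ZZ^2*M*\ZZ$ is a properly maximal shortening quotient of $\Pi_p$ for some generating set.
\end{enumerate}
\end{cor}

\begin{proof}
Fix an epimorphism $\theta_0:\Pi_{p-1}\to F_{p-1}$. For the first part, apply the theorem to $\theta_0$ and, separately, to the identity.

For the second, define $\theta_d:\Pi_{p-1}\to\ZZ^2$ for $1\leq d<m$ by $a_1\mapsto(1,0)$, $b_1\mapsto(0,d)$, $a_2\mapsto(0,1)$, killing the other generators. Then $\hat\theta_d$ sends the fundamental class to $\pm d\in H_2(\ZZ^2*\ZZ)=\ZZ$, and this is unchanged by $\Mod(\Pi_p)$. As $H_2(F_p)=0$, we have $\hat\theta_d\not\preceq\hat\theta_0$. If $\hat\theta_d\preceq\hat\theta_{d'}$ with $d,d'\geq1$, then the induced epimorphism of $\ZZ^2*\ZZ$ is an automorphism, so $d=d'$. Also $\hat\theta_0\not\preceq\hat\theta_d$, since free quotients of $\ZZ^2*\ZZ$ have rank at most two. Apply the theorem to $\theta_0,\ldots,\theta_{m-1}$.

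For the third, let $\theta$ be a composition $\Pi_{p-1}\twoheadrightarrow\ZZ^2*F_{p-2}\twoheadrightarrow\ZZ^2*M$, where the first map kills $b_2,\ldots,b_{p-1}$ and the second is the identity on $\ZZ^2$. If $\ZZ^2*M$ maps onto $F_{p-1}$, apply the theorem to $\theta$ alone. Otherwise apply it to $\theta_0$ and $\theta$. Here $\hat\theta\not\preceq\hat\theta_0$, because $\hat\theta$ does not kill the fundamental class.
\end{proof}

\begin{prop}\label{prop:genus2}
The group $\Pi_2$ has exactly two reduced first levels, namely $\{F_2\}$ and $\{\ZZ^2*\ZZ\}$.
\end{prop}

\begin{proof}
Both occur, by Corollary \ref{cor:surface}. Let $\eta:\Pi_2\to Q$ be a non-cyclic $\bu$-shortening quotient. As $Q$ is finitely presented, we may write the defining sequence as $f_n\circ\eta$, with $f_n$ discriminating. Measure lengths on $Q$ with respect to $\eta(\bu)$. By \eqref{eq:image}, $f_n$ is shortest among all homomorphisms $Q\to\FF$ with the same image. If $Q$ were freely indecomposable it would be a shortening quotient of itself, which is impossible.

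So $Q$ is a non-trivial free product, and by transversality $\eta$ kills an essential simple closed curve. After a modular automorphism it kills $[a_1,b_1]$. The images $A_1,A_2$ of the two punctured tori are then non-trivial free abelian groups. For large $n$, $f_n$ maps them onto non-commuting cyclic groups $\langle\rho_n\rangle,\langle\sigma_n\rangle$, which generate their free product. Hence $Q=A_1*A_2$. Using the mapping class groups of the two tori, and interchanging the tori if necessary, we see that $\eta$ is SQ-isomorphic to a member of the chain $F_2<\ZZ^2*\ZZ<\ZZ^2*\ZZ^2$. Cyclic quotients are $\preceq F_2$ by \eqref{eq:image}. It remains to exclude the case $A_1\cong A_2\cong\ZZ^2$.

In this case write $f_n=\rho_n^{\phi_n}$ on $A_1$ and $f_n=\sigma_n^{\psi_n}$ on $A_2$. The epimorphisms $\phi_n,\psi_n$ onto $\ZZ$ tend to infinity, because $f_n$ is discriminating. By symmetry assume that $\tr(\rho_n)\leq\tr(\sigma_n)=\tau_n$, and let $d_n$ be the distance between the axes. For fixed epimorphisms $\phi,\psi$, define $f_n^{\phi,\psi}$ in the same way. It has the same image as $f_n$, so
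\[
\|f_n\|\leq\|f_n^{\phi,\psi}\|=O(d_n+\tau_n).
\]
Since $\|f_n\|/\tau_n\to\infty$, we get $\tau_n=o(d_n)$.

If $\gamma\in Q$ has cyclically reduced form $x_1y_1\cdots x_ky_k$, with $x_i\in A_1$ and $y_i\in A_2$, put $k(\gamma)=k$. For large $n$,
\begin{equation}\label{eq:barbell}
\tr(f_n(\gamma))=2k(\gamma)d_n+\sum_i\big(|\phi_n(x_i)|\tr(\rho_n)+|\psi_n(y_i)|\tau_n\big).
\end{equation}
Put $k(\gamma)=0$ if $\gamma$ is conjugate into a factor. In all cases $\tr(f_n^{\phi,\psi}(\gamma))\leq2k(\gamma)d_n+O(\tau_n)$. Let $k$ be the largest value of $k(\gamma)$ on products of two generators; by Serre's lemma, $k\geq1$. Lemma \ref{lem:length} gives
\[
kd_n\leq\|f_n\|\leq\|f_n^{\phi,\psi}\|\leq kd_n+O(\tau_n).
\]
By \eqref{eq:barbell}, $\psi_n$ is bounded on the syllables $y_i$ of the products with $k(\gamma)=k$. As $\psi_n\to\infty$, these syllables generate a cyclic group, so we can choose $\psi$ to kill all of them. Then Lemma \ref{lem:length} gives $\|f_n^{\phi,\psi}\|\leq(k-1)d_n+O(\tau_n)<\|f_n\|$ for large $n$, a contradiction.
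\end{proof}

\section{Strict quotients and inefficient factor sets}\label{sec:strict}

Both constructions in this section use a group whose modular group is known exactly. Let $P$ be a non-abelian limit group generated by $\bx$. Let $w_1,\ldots,w_r\in P$ generate their own centralisers, and suppose that these are pairwise non-conjugate. Let $Z_0$ be the set of non-trivial elements $[e^3,x]$, where $x\in\bx$ and $e$ is a product of one or two elements of $\bx$. Choose a maximal subset $Z\subseteq Z_0$ such that each $z\in Z$ has cyclic centraliser, and all the subgroups $\langle w_i\rangle$, $\langle z\rangle$ are pairwise non-conjugate. Each $z\in Z$ is a commutator, so it generates its centraliser. Define
\[
G(P;w_1,\ldots,w_r)=\big\langle P,\ t_i\ (1\leq i\leq r),\ t_z\ (z\in Z)\ \big|\ [w_i,t_i],\ [z,t_z]\big\rangle.
\]
This is a star of groups, with centre $P$ and leaves $\langle w_i,t_i\rangle$ and $\langle z,t_z\rangle$.

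\begin{lem}\label{lem:star}
The group $G=G(P;w_1,\ldots,w_r)$ is a freely indecomposable limit group, and the star is its JSJ decomposition. Up to inner automorphisms, $\Mod(G)$ consists of the automorphisms that fix $P$ pointwise and satisfy $t_i\mapsto t_i^{\pm1}w_i^{m_i}$ and $t_z\mapsto t_z^{\pm1}z^{m_z}$. If coefficients are chosen in $P$, these automorphisms form the restricted modular group.
\end{lem}

\begin{proof}
The group is obtained from $P$ by successive extensions of centralisers, so it is a limit group. By the maximality of $Z$, every element of $Z_0$ lies in a non-cyclic abelian subgroup of $G$.

Let $G$ act on a tree with abelian edge stabilisers, with its non-cyclic abelian subgroups elliptic. If $P$ were not elliptic, then by Serre's lemma some product $e$ of one or two elements of $\bx$ would be hyperbolic. The centre of $P$ is trivial, so some $x\in\bx$ does not commute with $e$. Then $[e^3,x]\in Z_0$ would be hyperbolic by Lemma \ref{lem:comm}, a contradiction.

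Thus all the vertex groups of the star are elliptic in every such tree. If the edge stabilisers are trivial they all fix the same vertex, since each leaf meets $P$ non-trivially. So $G$ is freely indecomposable, the star is the JSJ decomposition, and $P$ is rigid. The modular groups are read off from this decomposition.
\end{proof}

For such a decomposition, a shortening quotient is \emph{strict} in the sense of \cite{Sela,Berk} precisely when it is injective on $P$.

\subsection{First construction - infinitely many sets of strict quotients}

Take the word of Lemma \ref{lem:Ivanov}, write $w=w(a,b)$, and put
\[
D=\langle a,b,a',b'\mid w(a,b)=w(a',b')\rangle,\qquad y=a'a^{-1},\qquad P=\langle D,v\mid[y,v]\rangle.
\]
The double $D$ is a torsion-free hyperbolic limit group. The elements $w$ and $y$ generate non-conjugate maximal cyclic subgroups of $D$. So $P$ is a limit group in which $w$ generates its centraliser. Let $G=G(P;w)$ and $t=t_1$. We treat $G$ either without coefficients, or with the coefficient group $\FF=F(a,b)$.

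For $q\geq1$ and $0\leq j<q$ put $s=t^qw^j$. Let $\eta_{q,j}:G\to Q_{q,j}$ be obtained by adding the relations $a'=sas^{-1}$, $b'=sbs^{-1}$ and $t_z=1$ for all $z\in Z$. Then
\[
Q_{q,j}=\big\langle a,b,t,v\ \big|\ [w,t],\ [[s,a],v]\big\rangle.
\]
In the amalgam $F(a,b)*_{\langle w\rangle}\langle w,t\rangle$ the commutator $[s,a]$ is hyperbolic, so it generates its centraliser. Hence $Q_{q,j}$ is obtained from $F(a,b)$ by two extensions of centralisers, and is a (restricted) limit group. Since $s\notin\langle w\rangle$, normal forms show that $D$ embeds in this amalgam. By Britton's lemma, $\eta_{q,j}$ is injective on $P$. In particular $G$, too, is an iterated extension of centralisers of a subgroup of $Q_{q,j}$ containing $F(a,b)$, and so is a restricted limit group.

\begin{thm}\label{thm:strict}
With or without coefficients, $G$ has generating sets $\bu_q$, $q\geq1$, with the following properties.
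\begin{enumerate}
\item The strict maximal $\bu_q$-shortening quotients are exactly $\eta_{q,0},\ldots,\eta_{q,q-1}$. They are properly maximal, and no two of them are SQ-isomorphic.
\item If $q\neq q'$, then no $\bu_{q'}$-shortening quotient $\eta$ satisfies $\eta_{q,j}\preceq\eta$.
\item If $q\neq q'$, then $Q_{q,j}$ and $Q_{q',j'}$ are not isomorphic as groups.
\end{enumerate}
\end{thm}

\begin{proof}
Call a homomorphism or a quotient \emph{regular} if it kills neither $w$ nor any $z\in Z$. This property is invariant under $\Mod(G)$, and strict quotients have it. The non-regular elements of $\HH$ form a closed set $\DD$.

Let $h:G\to\FF$ be regular. Then $h(a)$ and $h(b)$ do not commute. By Lemma \ref{lem:BS}, $h(w)$ and all the $h(z)$ generate their centralisers. So $h(t_z)\in\langle h(z)\rangle$, and by Lemma \ref{lem:Ivanov} there are unique integers $k,\ell$ with
\[
h(a')=h(w^kaw^{-k}),\qquad h(b')=h(w^kbw^{-k}),\qquad h(t)=h(w)^\ell.
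\]
By Lemma \ref{lem:star}, the class of $h$ determines $k$, and determines $h|_P$ up to conjugation. Within the class, $\ell$ and the exponents of the $h(t_z)$ take all values. Moreover, $h$ factors through $\eta_{q,j}$ if and only if it kills every $t_z$ and $k=q\ell+j$. Therefore the closed set
\[
V_q=\DD\cup\bigcup_{0\leq j<q}V(\eta_{q,j})
\]
meets each regular class in exactly one homomorphism, up to conjugation.

This set is efficient. Use the generating set $\bg$ consisting of $\bx$, $t$ and the $t_z$. Nothing needs to be done for $h\in\DD$. For regular $h$, the representative in $V_q$ agrees with $h$ on $P$, kills the $t_z$, and sends $t$ to $h(w)^{\lfloor k/q\rfloor}$. Since $h(y)=[h(w)^k,h(a)]$, Lemma \ref{lem:comm} gives $(2|k|-4)\tr(h(w))\leq|h(y)|$. Hence
\[
\big|h(w)^{\lfloor k/q\rfloor}\big|\leq|h(w)|+|k|\tr(h(w))\leq3|h(w)|+\tfrac12|h(y)|.
\]
Applied to a conjugate of $h$ that realises $\|h\|_{\bg}$, this is the required bound.

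By Theorem \ref{thm:main}, choose $\bu_q$ with $\Sh(\bu_q)\subseteq V_q$. Every regular $\bu_q$-shortening quotient then lies below some $\eta_{q,j}$. Conversely, let $f_n$ be a discriminating sequence for $Q_{q,j}$. For large $n$, $f_n\circ\eta_{q,j}$ is regular and lies in $V_q$. By uniqueness, it is conjugate to the $\bu_q$-shortest members of its class. Hence $\eta_{q,j}$ is a strict $\bu_q$-shortening quotient.

We claim that $\eta_{q,j}\preceq\eta_{q',j'}$ only if $(q,j)=(q',j')$. Suppose that $\eta_{q,j}\circ\pp\leq\eta_{q',j'}$, where we may assume that $\pp$ fixes $P$ and $\pp(t)=t^\epsilon w^m$, $\epsilon=\pm1$. No element $tw^{-\ell}$ is trivial in $Q_{q,j}$, so $\ell$ takes infinitely many values along the sequence $f_n\circ\eta_{q,j}$. For each of them,
\[
q\ell+j=k=q'(\epsilon\ell+m)+j'.
\]
Thus $q=q'$ and $j\equiv j'\pmod q$, which proves the claim. Any quotient $\eta$ with $\eta_{q,j}\preceq\eta$ is regular, so parts 1 and 2 follow.

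For part 3, let $Q=Q_{q,j}$. Both relators lie in the third term of the lower central series of $F(a,b,t,v)$, so $\gamma_2(Q)/\gamma_3(Q)=\Lambda^2\ZZ^4$. The maximal non-cyclic abelian subgroups of $Q$ are the conjugates of $\langle w,t\rangle$ and $\langle[s,a],v\rangle$. These meet $\gamma_2(Q)$ in $\langle w\rangle$ and $\langle[s,a]\rangle$. In $\Lambda^2\ZZ^4$ the two generators become $e\,(a\wedge b)$ and $q\,(t\wedge a)$, where the integer $e$ depends only on the word $w$. So the unordered pair $\{|e|,q\}$ is an invariant of the group $Q$, and it determines $q$.
\end{proof}

\begin{rem}
The proof uses only the inclusion $\Sh(\bu_q)\subseteq V_q$. By Theorem \ref{thm:main}, the sets $\Sh(\bu_q)$ can therefore be taken to be minimal, so even a minimal first level is far from unique. Unlike Lemma \ref{lem:tie}, the argument does not exploit ties between shortest homomorphisms. It remains valid if just one shortest homomorphism is kept from each class. It also remains valid if $\max_g|h(g)|$ is replaced by $\sum_g|h(g)|$, since in the proof of Theorem \ref{thm:main} this only changes the choice of $N$.
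\end{rem}

\subsection{Second construction - a factor set which is not efficient}

It would be neater if efficiency in Theorem \ref{thm:main} could be replaced by the algebraic condition that $V$ meets every class. This is false.

\begin{prop}\label{prop:inefficient}
There is a freely indecomposable limit group $G$ and a proper closed subset $V\subset\HH$ which meets every class in $\HH$, but does not contain $\Sh(\bu)$ for any generating set $\bu$.
\end{prop}

\begin{proof}
Let $P$ be free on $\bx=(a,b,s)$, and put
\[
c=[a,b],\qquad w_1=s^2[s,c]^2,\qquad w_2=(sc)^2[s,c]^2.
\]
Note that $[sc,c]=[s,c]$. If $h([s,c])\neq1$, then by malnormality it commutes with neither $h(s)$ nor $h(sc)$. In that case $h(w_1)$ and $h(w_2)$ generate their centralisers, by Lemma \ref{lem:BS}. In particular $w_1$ and $w_2$ generate their centralisers in $P$. These are not conjugate, since setting $s=1$ kills only $w_1$. Let $G=G(P;w_1,w_2)$, and let $V$ be the union of the following closed sets:
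\begin{itemize}
\item the homomorphisms that kill one of $c$, $w_1$, $w_2$, or some $z\in Z$;
\item those that kill $t_1$, $t_2$ and all the $t_z$;
\item those that kill $[s,c]$, all the $t_z$, and one of $t_1t_2^{-1}$, $t_1t_2^{-1}c^{-1}$.
\end{itemize}
Since $G$ is a limit group, $V\neq\HH$.

Suppose that $h$ is not in the first set. We can kill the $t_z$ by twisting, and if $h([s,c])\neq1$ we can kill $t_1$ and $t_2$ as well. Otherwise $h(s)=h(c)^k$ and $h(t_i)=h(c)^{\ell_i}$ for some integers $k,\ell_1,\ell_2$. Twisting changes $\ell_1$ by any multiple of $2k$, and $\ell_2$ by any multiple of $2k+2$. So we can arrange that $\ell_1-\ell_2\in\{0,1\}$. Thus $V$ meets every class.

For $k\geq1$ define $h_k$ by $a\mapsto\alpha$, $b\mapsto\beta$ and $s,t_1\mapsto[\alpha,\beta]^k$, killing $t_2$ and all the $t_z$. Its length is $O(k)$. For $x\in\bx$, the centraliser of $h_k(x)$ is $\langle\alpha\rangle$, $\langle\beta\rangle$ or $\langle[\alpha,\beta]\rangle$. A product $e$ of one or two elements of $\bx$ is mapped into it only if $e$ is a power of $x$. Hence $h_k$ kills no element of $Z$, and its class misses the first set.

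By Lemma \ref{lem:star}, each member of this class has $\ell_1=km$ with $m$ odd, and $\ell_2\equiv0\pmod{2k+2}$. If it lies in $V$, then it lies in the third set, so $\ell_1-\ell_2\in\{0,1\}$. Reducing modulo $k+1$ gives $m\equiv0$ or $m\equiv-1$. The value $m=-1$ is impossible, as it would give $\ell_2\in\{-k,-k-1\}$. Hence $|m|\geq k$, and the image of $t_1$ has translation length at least $k^2$. So $V$ is not efficient, and Theorem \ref{thm:main} completes the proof.
\end{proof}

\end{document}
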